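\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{question*}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SK}{\operatorname{SK}_1}
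\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tGL}{\widetilde{\GL}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Reduced Whitehead groups and local-global principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the function field of a curve over a complete discretely valued field,
many questions about central simple algebras can be decided by passing to
completions. For biquaternion algebras in equal characteristic different from
two, this includes the question of whether an element is a product of
commutators. In other words, their reduced Whitehead group satisfies a
local-global principle.

We show that this principle fails in general. For every $n \ge 3$, we construct
a division algebra of degree $n^3$ and exponent $n$ over the function field of
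a Tate curve, and an element that is a product of commutators at every discrete
valuation but not globally. The group of such classes can be infinite. The
elements come from torsors under a flasque torus, and they are detected by an
invariant of $K_2$ of the algebra.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

For a central division algebra $D$ over a field $F$, the \emph{reduced
Whitehead group}
\[
\SK(D) := \{ d \in D^\times : \operatorname{Nrd}(d)=1 \}/[D^\times,D^\times]
\]
measures how far the reduced norm is from recognizing products of commutators.
It is also the group of $R$-equivalence classes of $\SL_1(D)$, and the
Whitehead group of $\SL_2(D)$ in the sense of the Kneser-Tits problem; see
\cite{Gille} for a survey and \cite{Ces} for recent work on that problem.
Wang~\cite{Wang} showed that $\SK(D)$ vanishes if the degree of $D$ is
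squarefree or if $F$ is a number field. The first nontrivial examples were found
by Platonov~\cite{Platonov}.

Platonov's method is local. One puts a valuation on $F$, passes to the
completion, and computes $\SK$ from the residue algebra and the value group.
This method has since been developed into a detailed theory
\cite{HW,TW}, and we are interested in how much of $\SK(D)$ it can see.

A natural setting for this problem is that of a \emph{semi-global field}: the
function field $F$ of a curve over a complete discretely valued field. Such
fields satisfy local-global principles for quadratic forms, Brauer classes and
higher Galois cohomology, under mild hypotheses \cite{HHK09,CTPS12,HHK14}.
We put
\[
\Sha\SK(D) := \ker\Big( \SK(D) \to \prod_v \SK(D \otimes_F F_v) \Big),
\]
where $v$ ranges over all discrete valuations of $F$.

\begin{question*}
Is $\Sha\SK(D)$ trivial for every central division algebra $D$ over a
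semi-global field?
\end{question*}

We will see that the answer is no, even in residue characteristic zero and for
algebras defined over the residue field. To our knowledge, no counterexample was
previously known.

Let $k$ be a field of characteristic $0$, let $n \ge 2$, and let $L/k$ be a
Galois extension with group
$\Gamma = \langle \sigma_1,\sigma_2,\sigma_3 \rangle \cong (\Z/n)^3$.
Write $L = L_1 \otimes L_2 \otimes L_3$, where $L_i/k$ is cyclic with group
$\langle \sigma_i \rangle$. Over $\kappa := k((x_1))((x_2))((x_3))$, we have the
division algebra
\begin{equation} \label{eq:D}
D := (L_1,\sigma_1,x_1) \otimes (L_2,\sigma_2,x_2) \otimes (L_3,\sigma_3,x_3)
\end{equation}
of degree $n^3$ and exponent $n$. Let $F$ be the function field of the elliptic
curve
\begin{equation} \label{eq:curve}
Y^2 = X^3 + X^2 + t
\end{equation}
over $\kappa((t))$. Since the curve has a rational point, $D_F$ is still a
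division algebra of exponent $n$. Call a subgroup of $\Gamma$ \emph{bicyclic} if
it can be generated by two elements, and define
\[
Q(L/k) := \operatorname{coker}\Big(
\bigoplus_{H \textrm{ bicyclic}} H_1(H,L^\times) \to H_1(\Gamma,L^\times) \Big).
\]

\begin{theoremintro} \label{thm:main}
The group $Q(L/k)$ is a quotient of a subgroup of $\Sha\SK(D_F)$.
\end{theoremintro}

This should be compared with the classical formula
$\SK(D) \cong \widehat{H}^{-1}(\Gamma,L^\times)$ for the algebra \eqref{eq:D};
see \cite{Platonov,HW}. The group
$H_1(\Gamma,L^\times) = \widehat{H}^{-2}(\Gamma,L^\times)$ lies one degree lower.
The shift comes from the loop in the special fiber of \eqref{eq:curve}.

\subsection{Cohomological invariants}

For a biquaternion algebra in characteristic different from $2$, Rost
constructed a functorial injection $\SK(D) \to H^4(F,\Z/2)$; see
\cite{Merkurjev}. Harbater, Hartmann and Krashen
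\cite[Theorem 3.3.6]{HHK14} proved that
\[
H^i(F,\mu_m^{\otimes (i-1)}) \to \prod_v H^i(F_v,\mu_m^{\otimes (i-1)})
\]
is injective for $i \ge 2$, when $F$ is semi-global of equal characteristic not
dividing $m$. Together, these results answer the Question positively for
biquaternion algebras in equal characteristic different from $2$.

They also show that a counterexample cannot be detected by a normalized
invariant with values in one of these cohomology groups. We use $K_2$ instead.
We show that if our element is trivial in $\SK(D_F)$, then an explicit class in
$K_2(D)$ is a sum of symbols coming from commutative subfields. A
noncommutative tame symbol rules this out. Bicyclic subgroups appear because a
symbol involves only two commuting elements, much as in Bogomolov's formula for
the unramified Brauer group~\cite{Bogomolov}.

\subsection{Counterexamples}

The group $Q(L/k)$ can be studied by class field theory and by generic
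constructions. This gives the following.

\begin{theoremintro} \label{thm:examples}
Let $n \ge 3$.
\begin{enumerate}
\item If $k$ is a $p$-adic field, then $\Sha\SK(D_F)$ is nontrivial.
An extension $L/k$ as above exists whenever $n$ is a power of $p$ and
$[k:\Q_p] \ge 2$.
\item There is an extension $L/k$, with $k$ finitely generated over $\C$, for
which $\Sha\SK(D_F)$ is nontrivial.
\item If $n$ is a prime power, there is an extension $L/k$, with $k$ algebraic
over $\Q$, for which $\Sha\SK(D_F)$ is infinite.
\end{enumerate}
\end{theoremintro}

The smallest of these algebras has degree $27$; one may take
$k=\Q_3(\sqrt{-3})$. In each case of Theorem~\ref{thm:examples}:
\begin{itemize}
\item the simply connected group $\SL_1(D)$ has an $F$-point that is
$R$-equivalent to the identity over every $F_v$, but not over $F$;
\item there is a matrix in $\GL_2(D_F)$ that is a product of elementary matrices
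over every $F_v$, but not over $F$.
\end{itemize}

The closest earlier results concern torsors. Colliot-Th\'el\`ene, Parimala and
Suresh~\cite{CTPS16} found that a loop in the special fiber can obstruct the
local-global principle for torsors under a torus. Together with Harbater,
Hartmann and Krashen, they described this obstruction for constant groups in
terms of $R$-equivalence \cite{CHHKPS20,CHHKPS22}. In particular, nontrivial
elements of $\SK$ over the residue field give counterexamples for torsors under
$\SL_1(D)$. We borrow from these papers the idea of gluing a torsor along a
loop, and we apply it to a flasque torus. The main work is to prove that the
resulting class survives in $\SK(D_F)$.

We proceed as follows. Section~\ref{sec:prelim} collects what we need about
group homology, norm one tori and $K$-theory. In Section~\ref{sec:K2}, we
construct the invariant of $K_2(D)$ and show that it kills commutative symbols.
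Theorem~\ref{thm:main} is proved in Section~\ref{sec:curve}, and
Theorem~\ref{thm:examples} in Section~\ref{sec:fields}. An Appendix recalls the
central extension that underlies the tame symbol.

\subsection*{Notation and Conventions}

The objects $k$, $L$, $\Gamma$, $\kappa$, $D$ and $F$ are those of
Theorem~\ref{thm:main}. We write $\Gamma' := \langle \sigma_1,\sigma_2 \rangle$.
For $\alpha \in \Z^3$, we write
$\sigma^\alpha := \sigma_1^{\alpha_1}\sigma_2^{\alpha_2}\sigma_3^{\alpha_3}$, and
we identify $\Z^2$ with the subgroup $\alpha_3=0$. The augmentation ideal of a
group $H$ is denoted $I_H$. Commutators are $[a,b]=aba^{-1}b^{-1}$.

Vector spaces over division rings are right vector spaces, and endomorphisms act
on the left. For a commutative $\kappa$-algebra $B$, we write
$D_B := D \otimes_\kappa B$. A discrete valuation has value group $\Z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
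\section{Tori and commutators}
\label{sec:prelim}

\subsection{Preliminaries on group homology}

We use the description
\[
H_1(\Gamma,L^\times) = \ker\big( I_\Gamma \otimes_{\Z[\Gamma]} L^\times \to L^\times \big),
\]
where $(\sigma-1) \otimes \lambda$ maps to $\sigma(\lambda)/\lambda$.
Let $C$ be the subgroup of $H_1(\Gamma,L^\times)$ generated by the images of
$H_1(H,L^\times)$ for bicyclic $H$. Thus $Q(L/k)=H_1(\Gamma,L^\times)/C$.

The augmentation ideal of the cyclic group $\Gamma/\Gamma'$ is generated by
$\sigma_3-1$, whose annihilator is generated by
$N_3 := 1+\sigma_3+\cdots+\sigma_3^{n-1}$. Projection to $\Gamma/\Gamma'$
therefore gives a homomorphism
\[
\pi \colon I_\Gamma \otimes_{\Z[\Gamma]} L^\times \to
I_{\Gamma/\Gamma'} \otimes_{\Z[\Gamma]} L^\times
\cong L^\times/(I_{\Gamma'}L^\times \cdot N_3 L^\times).
\]
If $\beta \in \Z^3$ and $e:=\beta_3 \ge 0$, then
\begin{equation} \label{eq:pi}
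\pi\big( (\sigma^\beta-1) \otimes \lambda \big) = \prod_{j=0}^{e-1} \sigma_3^j(\lambda).
\end{equation}

\begin{definition}
Let $A$ be the quotient of $L^\times/(I_{\Gamma'}L^\times \cdot N_3 L^\times)$ by
$\pi(C)$. We write $A$ multiplicatively.
\end{definition}

\begin{lemma} \label{lem:A}
\begin{enumerate}
\item The map $\pi$ induces an injection $Q(L/k) \to A$.
\item The element $-1$ is trivial in $A$.
\item Let $\alpha \in \Z^2$ and $\beta \in \Z^3$ with $e:=\beta_3>0$. If
$\lambda,\mu \in L^\times$ satisfy
$\lambda\,\sigma^\alpha(\mu) = \mu\,\sigma^\beta(\lambda)$, then
$\prod_{j=0}^{e-1} \sigma_3^{-j}(\lambda)$ is trivial in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence
\[
H_1(\Gamma',L^\times) \to H_1(\Gamma,L^\times) \to
H_1(\Gamma/\Gamma',(L^\times)_{\Gamma'})
\]
is exact, and its second map is the restriction of $\pi$. As $\Gamma'$ is
bicyclic, the kernel of this map lies in $C$. This proves (1).

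For (2), apply $\pi$ to $(\sigma_3-1)\otimes(-1)$, which comes from
$H_1(\langle \sigma_3 \rangle,L^\times)$.

For (3), put $\lambda' = \sigma_3^{1-e}(\lambda)$ and $\mu' = \sigma_3^{1-e}(\mu)$.
Since $\Gamma$ is abelian, we have
$\sigma^\beta(\lambda')/\lambda' = \sigma^\alpha(\mu')/\mu'$. Hence
\[
(\sigma^\beta-1) \otimes \lambda' - (\sigma^\alpha-1) \otimes \mu'
\]
comes from $H_1(\langle \sigma^\alpha,\sigma^\beta \rangle, L^\times)$ and lies
in $C$. By \eqref{eq:pi}, its image under $\pi$ is the stated product.
\end{proof}

\subsection{Preliminaries on norm one tori}

Let $T \subseteq R_{L/k}\gm$ be the norm one torus, and let
$P := (R_{L/k}\gm)^3$. There is an exact sequence
\begin{equation} \label{eq:flasque}
1 \to S \to P \xrightarrow{\varphi} T \to 1, \qquad
\varphi(z_1,z_2,z_3) := \prod_{i=1}^3 \sigma_i(z_i)/z_i .
\end{equation}
On cocharacters, $\varphi$ is a surjection $\Z[\Gamma]^3 \to I_\Gamma$, so $S$ is
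a torus. This is the flasque resolution of $T$ given by Colliot-Th\'el\`ene and
Sansuc~\cite{CTS77}.

A point $z=(z_1,z_2,z_3)$ of $S(k)$ defines a class
\[
\xi_z := \sum_{i=1}^3 (\sigma_i-1) \otimes z_i \in H_1(\Gamma,L^\times),
\]
and $\pi(\xi_z)=z_3$. The homomorphism $z \mapsto \xi_z$ is surjective, because
the elements $\sigma_i-1$ generate $I_\Gamma$ as a $\Z[\Gamma]$-module.

The algebra $D$ is the ring of iterated twisted Laurent series
\[
D = L((y_1;\sigma_1))((y_2;\sigma_2))((y_3;\sigma_3)),
\]
where the $y_i$ commute with each other, $y_i^n=x_i$, and
$y_i \lambda y_i^{-1} = \sigma_i(\lambda)$ for $\lambda \in L$. It contains
$L \otimes_k \kappa$ as a maximal subfield, so $T_\kappa$ is a subgroup of
$\SL_1(D)$. For every commutative $\kappa$-algebra $B$ and every $Z \in P(B)$, we
have
\begin{equation} \label{eq:commutators}
\varphi(Z) = [y_1,Z_1][y_2,Z_2][y_3,Z_3]
\end{equation}
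in $D_B^\times$.

If $B$ is local, then $H^1(B,P)$ is trivial. Thus \eqref{eq:flasque} identifies
$H^1(B,S)$ with $T(B)/\varphi(P(B))$, the point $g$ corresponding to the torsor
$\varphi^{-1}(g)$. By \eqref{eq:commutators}, the inclusion
$T(B) \subseteq D_B^\times$ induces a homomorphism
\begin{equation} \label{eq:w}
w_B \colon H^1(B,S) \to K_1(D_B)
\end{equation}
that is functorial in $B$. When $B$ is a field, it takes values in $\SK(D_B)$.

\subsection{Preliminaries on $K$-theory}

For a ring $\mathcal{R}$, the group $K_2(\mathcal{R})$ is the kernel of the
universal central extension $\St(\mathcal{R}) \to E(\mathcal{R})$ of the stable
elementary group \cite[\S 5]{Milnor}. Given $a,b \in \GL_r(\mathcal{R})$, let
\[
a \star b \in \St(\mathcal{R})
\]
be the commutator of lifts of $\operatorname{diag}(a,a^{-1},1)$ and
$\operatorname{diag}(b,1,b^{-1})$. It does not depend on the lifts, it is
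functorial in $\mathcal{R}$, and it maps to $\operatorname{diag}([a,b],1,1)$.
If $a$ and $b$ are units of a commutative ring, then $a \star b$ is the Steinberg
symbol $\{a,b\}$.

\begin{definition}
A \emph{commutative symbol} is an element $a \star b \in K_2(D)$, where $a$ and
$b$ are nonzero elements of a field $M$ with
$\kappa \subseteq M \subseteq M_r(D)$ for some $r$. We write $K_2^c(D)$ for the
subgroup that they generate.
\end{definition}

\begin{lemma} \label{lem:reciprocity}
Let $\widetilde{B}$ be the semilocal ring of $\bbP^1_\kappa$ at $0$ and $\infty$.
For every $\gamma \in K_2(D_{\widetilde{B}})$, the specializations $\gamma(0)$ and
$\gamma(\infty)$ agree modulo $K_2^c(D)$.
\end{lemma}

\begin{proof}
Let $s$ be the coordinate on $\bbP^1_\kappa$. Quillen's localization sequence
\cite{Quillen} for coherent $D \otimes_\kappa \cO_{\bbP^1}$-modules gives residue
maps $\partial_x \colon K_{i+1}(D_{\kappa(s)}) \to K_i(D_{\kappa(x)})$ at the
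closed points $x$. Pushing forward to $\Spec(\kappa)$ gives the reciprocity law
$\sum_x \operatorname{tr}_{\kappa(x)/\kappa} \circ\, \partial_x = 0$.
We apply it to $\gamma \cdot \{s\} \in K_3(D_{\kappa(s)})$. At $0$ and $\infty$ the
first factor is regular, and at all other points the second factor is regular.
Since residues are compatible with products, we find
\[
\gamma(\infty) - \gamma(0) = \pm \sum_{x \ne 0,\infty}
\operatorname{tr}_{\kappa(x)/\kappa}\big( \partial_x(\gamma) \cdot \{s(x)\} \big).
\]

Fix $x$, and let $V$ be a simple $D_{\kappa(x)}$-module. The class
$\partial_x(\gamma) \in K_1(D_{\kappa(x)})$ is represented by an automorphism $a$
of $V$. The endomorphisms of $V$ form a division algebra, so $M := \kappa(x)[a]$
is a subfield of $\End_D(V) \cong M_r(D)$. Up to sign, the term indexed by $x$ is
the image of $\{a,s(x)\} \in K_2(M)$ under the functor $-\otimes_M V$. This image
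is the commutative symbol $a \star s(x)$.
\end{proof}

\begin{lemma} \label{lem:gersten}
Let $\cO$ be a regular local $\kappa$-algebra with field of fractions $E$. Then
$K_1(D_\cO) \to K_1(D_E)$ is injective.
\end{lemma}

\begin{proof}
When $\cO$ is a local ring of a smooth $\kappa$-variety, this is part of the
Gersten conjecture for Azumaya algebras, proved by Panin and Suslin~\cite{PS}.
By Popescu's theorem~\cite{Popescu}, a general $\cO$ is a filtered colimit of such
local rings $\cO_j$. An element of the kernel comes from a class
$c \in K_1(D_{\cO_j})$ for some $j$. After increasing $j$, the class $c$ dies on
inverting some $f \in \cO_j$ whose image in $\cO$ is nonzero. Then $c$ dies over
the field of fractions of $\cO_j$, so $c$ is trivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An invariant of $K_2$}
\label{sec:K2}

For $z \in S(k)$, equation \eqref{eq:commutators} shows that
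\[
\beta_z := (y_1 \star z_1)(y_2 \star z_2)(y_3 \star z_3)
\]
lies in $K_2(D)$. This section is devoted to the following result.

\begin{theorem} \label{thm:K2}
There is a homomorphism $\theta \colon K_2(D) \to A$ that is trivial on $K_2^c(D)$
and satisfies $\theta(\beta_z)=\pi(\xi_z)$ for all $z \in S(k)$.
In particular, if $\beta_z \in K_2^c(D)$, then $\xi_z$ is trivial in $Q(L/k)$.
\end{theorem}

\subsection{The tame symbol}

Order $\Q^3$ lexicographically, comparing the last coordinates first. The algebra
$D$ has a valuation $v \colon D^\times \to \Z^3$, trivial on $L$, with
$v(y^\alpha)=\alpha$ for $y^\alpha := y_1^{\alpha_1}y_2^{\alpha_2}y_3^{\alpha_3}$.
Its residue field is $L$. Its last coordinate $v_3$ is a discrete valuation, with
valuation ring and residue algebra
\[
\Delta := D'[[y_3;\sigma_3]], \qquad D' := L((y_1;\sigma_1))((y_2;\sigma_2)).
\]

Every element of $D'^\times$ is uniquely of the form $\lambda y^\alpha(1+\epsilon)$
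with $\lambda \in L^\times$, $\alpha \in \Z^2$ and $v(\epsilon)>0$. Sending it to
$\lambda$ defines a homomorphism $D'^\times \to A$, because $I_{\Gamma'}L^\times$
is trivial in $A$. Composing with the Dieudonn\'e determinant, we attach an
element
\[
\delta(g \mid W) \in A
\]
to each automorphism $g$ of a finite-dimensional $D'$-vector space $W$. By
d\'evissage, $\delta$ extends to automorphisms of $\Delta$-modules of finite
length, and it is multiplicative in exact sequences.

Let $V$ be a finite-dimensional $D$-vector space. A \emph{lattice} in $V$ is the
$\Delta$-span of a basis. By Proposition~\ref{prop:extension}, there are central
extensions
\[
1 \to A \to \tGL(V) \to \GL(V) \to 1,
\]
a homomorphic section $s_\Lambda$ over the stabilizer of each lattice $\Lambda$,
and a homomorphism $\theta \colon K_2(D) \to A$ with the following two properties.
Tildes denote arbitrary lifts.
\begin{itemize}
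\item If $a_i,b_i \in \GL_r(D)$ satisfy $\prod_i [b_i,a_i]=1$, then
\begin{equation} \label{eq:theta}
\theta\Big(\prod_i b_i \star a_i\Big) = \prod_i [\tilde{b}_i,\tilde{a}_i].
\end{equation}
\item If $b\Lambda \subseteq \Lambda$, and both $a$ and $bab^{-1}$ stabilize
$\Lambda$, then
\begin{equation} \label{eq:commutator}
[\tilde{b},\tilde{a}] = \delta(bab^{-1} \mid \Lambda/b\Lambda)\, s_\Lambda([b,a]).
\end{equation}
\end{itemize}

\begin{lemma} \label{lem:value}
For $z \in S(k)$, we have $\theta(\beta_z) = \pi(\xi_z)$.
\end{lemma}

\begin{proof}
Take $V=D$ and $\Lambda=\Delta$. The elements $y_1$, $y_2$ and all elements of
$L^\times$ are units of $\Delta$, while $\Delta/y_3\Delta = D'$. By
\eqref{eq:theta} and \eqref{eq:commutator},
\[
\theta(\beta_z) = \delta(\sigma_3(z_3) \mid D')\, s_\Delta(\varphi(z)) = \sigma_3(z_3).
\]
The equation $\varphi(z)=1$ shows that $\sigma_3(z_3)/z_3 \in I_{\Gamma'}L^\times$.
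Hence $\sigma_3(z_3) = z_3 = \pi(\xi_z)$ in $A$.
\end{proof}

\subsection{Commutative symbols}

We will compute $\theta$ on a commutative symbol by passing to leading terms.
A \emph{norm} on a finite-dimensional vector space $V$ over $D$ or $D'$ is a
function $\nu \colon V \to \Q^3 \cup \{\infty\}$ for which there is a basis
$e_1,\ldots,e_r$, with all $\nu(e_j)$ finite, such that
\[
\nu\Big( \sum_j e_j d_j \Big) = \min_j \big( \nu(e_j)+v(d_j) \big).
\]
Such a basis is called a \emph{splitting basis}. The restriction of a norm to a
subspace is again a norm \cite[\S 3.1]{TW}. We write
\[
\gr(V) = \bigoplus_{\gamma \in \Q^3} V_\gamma, \qquad
V_\gamma := \{\nu \ge \gamma\}/\{\nu > \gamma\}.
\]
Each $V_\gamma$ is a finite-dimensional $L$-vector space.

The graded ring $\gr(D')$ is the twisted Laurent polynomial ring
$L[y_1^{\pm 1},y_2^{\pm 1}]$, which we regard as a subring of $D'$. For a normed
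$D'$-vector space $W$, a splitting basis identifies $W$ with
$\gr(W) \otimes_{\gr(D')} D'$.

\begin{lemma} \label{lem:graded}
Let $W$ be a normed $D'$-vector space, and let $a$ be an automorphism of $W$ such
that $\nu(aw)-\nu(w)$ is independent of $w \ne 0$. Then
\[
\delta(a \mid W) = \delta\big(\gr(a) \otimes 1 \mid \gr(W) \otimes_{\gr(D')} D'\big).
\]
\end{lemma}

\begin{proof}
Identify the two spaces using a splitting basis $(e_j)$. The automorphism
$h = (\gr(a) \otimes 1)^{-1} a$ preserves $\nu$ and induces the identity on
$\gr(W)$. Its matrix is therefore $1+(m_{ij})$, where
$v(m_{ij}) > \nu(e_j)-\nu(e_i)$ for all $i$ and $j$. Clearing the first row and
column by elementary operations replaces $m_{ij}$, for $i,j>1$, by
\[
m_{ij} - m_{i1}(1+m_{11})^{-1}m_{1j},
\]
which satisfies the same inequality. By induction, the Dieudonn\'e determinant of
$h$ is represented by an element $1+\epsilon$ with $v(\epsilon)>0$. Thus
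$\delta(h \mid W)=1$.
\end{proof}

\begin{proposition} \label{prop:vanishing}
The homomorphism $\theta$ is trivial on every commutative symbol.
\end{proposition}

\begin{proof}
Let $V$ be a finite-dimensional $D$-vector space, and let $M$ be a field with
$\kappa \subseteq M \subseteq \End_D(V)$. By \eqref{eq:theta}, we must show that
$[\tilde{b},\tilde{a}]=1$ for all $a,b \in M^\times$.

The valuation $v$ is henselian on $\kappa$, and its residue field has
characteristic $0$. It therefore extends uniquely to a valuation
$v \colon M^\times \to \Q^3$, and $M/\kappa$ is defectless.

\medskip
\textbf{Claim:} There is a norm $\nu$ on $V$ with $\nu(mw)=v(m)+\nu(w)$ for all
$m \in M$ and $w \in V$.

Since $M/\kappa$ is defectless, $M$ has a $\kappa$-basis $(m_j)$ with
$v(\sum m_jc_j)=\min (v(m_j)+v(c_j))$ for all $c_j \in \kappa$. Define a norm on
$M \otimes_\kappa D$ by
\[
\nu\Big(\sum_j m_j \otimes d_j\Big) := \min_j \big( v(m_j)+v(d_j) \big).
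\]
Expanding each $mm_j$ in the basis shows that $\nu(mw) \ge v(m)+\nu(w)$. The same
inequality for $m^{-1}$ gives equality. Now $V$ is a module over the simple
algebra $M \otimes_\kappa D$, so it embeds in a finite direct sum of copies of that
algebra. Restricting the norm proves the claim.

\medskip
The pairing $(b,a) \mapsto [\tilde{b},\tilde{a}]$ on $M^\times$ is alternating and
bimultiplicative, and $v_3(M^\times)$ is infinite cyclic. We may thus assume that
$v_3(a)=0$ and $v_3(b)>0$.

Let $\nu_3$ be the last coordinate of $\nu$. The set $\Lambda := \{\nu_3 \ge 0\}$
is a lattice stabilized by $a$, and $b\Lambda = \{\nu_3 \ge v_3(b)\}$. The module
$\Lambda/b\Lambda$ has a finite $a$-stable filtration whose quotients are the
normed $D'$-vector spaces $\{\nu_3 \ge s\}/\{\nu_3>s\}$ with $0 \le s < v_3(b)$.
By \eqref{eq:commutator} and Lemma~\ref{lem:graded}, we obtain
\begin{equation} \label{eq:strip}
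[\tilde{b},\tilde{a}] = \delta\big( a \mid U \otimes_{\gr(D')} D' \big),
\qquad U := \bigoplus_{0 \le \gamma_3 < v_3(b)} V_\gamma .
\end{equation}
Here and below, we write $a$ and $b$ also for the commuting operators that they
induce on $\gr(V)$.

Put $\Omega := \Z v(a) + \Z v(b)$. The degrees occurring in $\gr(V)$ form finitely
many cosets of $\Omega+\Z^3$. These cosets decompose $U$ into $a$-stable
$\gr(D')$-submodules. It suffices to show that each coset contributes trivially to
\eqref{eq:strip}.

Let $m$ be the least positive integer such that $\alpha := m v(a)$ lies in $\Z^2$.
Choose $\beta \in \Omega \cap \Z^3$ whose last coordinate $e := \beta_3$ is positive
and minimal. Write $\beta = v(c)$, where $c$ is a product of powers of $a$ and
$b$. The group
\[
(\Omega+\Z^3)/(\Omega+\Z^2)
\]
is cyclic of order $e$, generated by $(0,0,1)$.

Fix a degree $\gamma$ with $V_\gamma \ne 0$. Let $\mathbf{f}$ be an $L$-basis of
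$V_\gamma$, written as a row. There are invertible matrices $\mathbf{A}$ and
$\mathbf{B}$ over $L$ such that
\[
a^m \mathbf{f} = \mathbf{f}\,\mathbf{A} y^\alpha, \qquad
c\, \mathbf{f} = \mathbf{f}\,\mathbf{B} y^\beta .
\]
Since $a^m$ and $c$ commute, we have
$\mathbf{A}\,\sigma^\alpha(\mathbf{B}) = \mathbf{B}\,\sigma^\beta(\mathbf{A})$.
Thus $\lambda := \det \mathbf{A}$ and $\mu := \det \mathbf{B}$ satisfy
\begin{equation} \label{eq:relation}
\lambda\,\sigma^\alpha(\mu) = \mu\,\sigma^\beta(\lambda).
\end{equation}

\medskip
\textbf{Claim:} The coset $\gamma+\Omega+\Z^3$ contributes
$\prod_{j=0}^{e-1}\sigma_3^{-j}(\lambda)$ to \eqref{eq:strip}.

This coset is the disjoint union of the sets $\gamma+(0,0,j)+\Omega+\Z^2$ for
$0 \le j < e$. Fix $j$. There is a unique integer $i$ such that the last
coordinate of $\gamma' := \gamma+(0,0,j)+iv(b)$ lies in $[0,v_3(b))$. The degrees
of $U$ in the $j$th set are then exactly those in $\gamma'+\Z v(a)+\Z^2$.

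The row $\mathbf{f}' := b^i\, \mathbf{f}\, y_3^j$ is a basis of $V_{\gamma'}$.
By the choice of $m$, the rows
$\mathbf{f}', a\mathbf{f}', \ldots, a^{m-1}\mathbf{f}'$ together form a
$\gr(D')$-basis of the corresponding summand of $U$. Moreover,
\[
a^m \mathbf{f}' = b^i\,\mathbf{f}\,\mathbf{A}y^\alpha y_3^j
= \mathbf{f}'\, \sigma_3^{-j}(\mathbf{A})\, y^\alpha .
\]
In this basis, $a$ is the product of a permutation matrix and the block diagonal
matrix $\operatorname{diag}(1,\ldots,1,\sigma_3^{-j}(\mathbf{A})y^\alpha)$. Since
$-1$ and $y^\alpha$ have trivial image in $A$, this summand contributes
$\sigma_3^{-j}(\lambda)$. The claim follows.

\medskip
By \eqref{eq:relation} and Lemma~\ref{lem:A}(3), the contribution in the last
claim is trivial in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K2}]
The first statement is Lemma~\ref{lem:value} together with
Proposition~\ref{prop:vanishing}. The second follows from Lemma~\ref{lem:A}(1).
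\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsors on a Tate curve}
\label{sec:curve}

Let $R := \kappa[[t]]$, and let $\cC \subseteq \bbP^2_R$ be the Weierstrass model
of \eqref{eq:curve}. Its special fiber $\cC_0$ is the nodal cubic
$Y^2=X^2(X+1)$. The two branches at the node are rational, so $\cC_0$ is obtained
from $\bbP^1_\kappa$ by identifying $0$ and $\infty$.

Let $\cO$ be the local ring of $\cC$ at the node. It is regular, since $t$ occurs
linearly in \eqref{eq:curve}. With $\widetilde{B}$ as in
Lemma~\ref{lem:reciprocity}, we have
\[
B := \cO/t\cO = \{ f \in \widetilde{B} : f(0)=f(\infty) \}.
\]

\subsection{Gluing along the node}

For $z \in S(\kappa)$, take the trivial $S$-torsor on $\bbP^1_\kappa$ and identify
its fibers at $0$ and $\infty$ so that the unit section at $\infty$ is $z$ times
the unit section at $0$. This gives an $S$-torsor $\cT_z$ on $\cC_0$. The
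assignment $z \mapsto [\cT_z]$ is a homomorphism.

\begin{lemma} \label{lem:lift}
The torsor $\cT_z$ is the restriction of an $S$-torsor on $\cC$.
\end{lemma}

\begin{proof}
We rigidify line bundles and torsors along the zero section of $\cC$. Rigidified
objects have no nontrivial automorphisms, on $\cC$ or on $\cC_0$, even after
extending scalars from $k$ to $L$.

The group scheme $J := \Pic^0_{\cC/R}$ is smooth over $R$ \cite[\S 8.4]{BLR}.
Gluing along the node identifies its special fiber with $\gm$. Since $\widehat{S}$
is a lattice split by $L$, the $R$-group scheme
$\underline{\operatorname{Hom}}(\widehat{S},J)$ is an \'etale form of a power of
$J$. It is thus smooth, and its special fiber is $S_\kappa$. By Hensel's lemma, $z$
lifts to a $\Gamma$-equivariant homomorphism
$\widehat{S} \to J(R \otimes_k L)$.

Such a homomorphism defines a rigidified torsor under the split torus $S_L$ on
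$\cC \otimes_k L$ that is isomorphic to each of its $\Gamma$-conjugates. The
isomorphisms are unique, so they form a descent datum, and we obtain an
$S$-torsor on $\cC$. By the same uniqueness, its restriction to $\cC_0$ is $\cT_z$.
\end{proof}

\begin{lemma} \label{lem:local}
Let $\cT$ be an $S$-torsor on $\cC$ that restricts to $\cT_z$ on $\cC_0$. Then
$\cT$ is trivial over the completion $F_u$ for every discrete valuation $u$ of $F$.
\end{lemma}

\begin{proof}
First, $\cT$ is trivial over the residue field of every point $x \in \cC$ other
than the generic point. For $x \in \cC_0$, this holds because $x$ lifts to a point
of $\bbP^1_\kappa$ with the same residue field. If $x$ is a closed point of the
generic fiber, its closure is the spectrum of a domain finite over $R$. This is a
henselian local ring whose closed point lies in $\cC_0$, so Hensel's lemma applies.

Next, $u$ is nonnegative on $R$. Indeed, the group $1+tR$ is divisible, so $u$
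vanishes on it. For $r \in R$ we get $u(tr^j) \ge 0$ for all $j \ge 0$, and hence
$u(r) \ge 0$.

Let $\cO_u$ be the valuation ring of $F_u$. By properness,
$\Spec(F_u) \to \cC$ extends to $\Spec(\cO_u) \to \cC$. The closed point does not
map to the generic point, as $u$ is nontrivial. Thus $\cT$ is trivial over the
residue field of $\cO_u$. By Hensel's lemma, it is trivial over $\cO_u$.
\end{proof}

\subsection{Connecting torsors and symbols}

Recall the homomorphism $w_B$ from \eqref{eq:w}.

\begin{proposition} \label{prop:node}
Let $z \in S(k)$. If $w_B(\cT_z)$ is trivial in $K_1(D_B)$, then
$\beta_z \in K_2^c(D)$.
\end{proposition}

\begin{proof}
Since $\widetilde{B} \otimes_k L$ is semilocal, there is a point
$Z \in P(\widetilde{B})$ with $Z(0)=1$ and $Z(\infty)=z$. The point
$g := \varphi(Z)$ has value $1$ at both $0$ and $\infty$, so it lies in $T(B)$.
The torsor $\varphi^{-1}(g)$ has the section $Z$ over $\widetilde{B}$, and its
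values at $\infty$ and $0$ differ by $z$. Hence $\varphi^{-1}(g)$ is the
restriction of $\cT_z$ to $B$, and $w_B(\cT_z)$ is the class of $g$.

By assumption, $g$ lies in $E(D_B)$. Choose a lift $\hat{g} \in \St(D_B)$. Its
specializations at $0$ and $\infty$ are equal, since the two evaluation maps
agree on $B$. By \eqref{eq:commutators}, the element
\[
\gamma := \hat{g}^{-1}\,(y_1 \star Z_1)(y_2 \star Z_2)(y_3 \star Z_3)
\]
of $\St(D_{\widetilde{B}})$ lies in $K_2(D_{\widetilde{B}})$. We have
$\gamma(0)=\hat{g}(0)^{-1}$ and $\gamma(\infty)=\hat{g}(0)^{-1}\beta_z$.
Lemma~\ref{lem:reciprocity} now gives $\beta_z \in K_2^c(D)$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G \subseteq S(k) \times H^1(\cC,S)$ be the group of pairs $(z,[\cT])$ such
that $\cT$ restricts to $\cT_z$ on $\cC_0$. Consider the homomorphisms
\begin{align*}
G &\to Q(L/k), & (z,[\cT]) &\mapsto \xi_z, \\
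G &\to \SK(D_F), & (z,[\cT]) &\mapsto w_F(\cT).
\end{align*}
The first is surjective by Lemma~\ref{lem:lift}. The second takes values in
$\Sha\SK(D_F)$ by Lemma~\ref{lem:local} and the functoriality of $w$. It remains
to show that the kernel of the second is contained in the kernel of the first.

Suppose $w_F(\cT)$ is trivial. By Lemma~\ref{lem:gersten}, the class $w_\cO(\cT)$
is trivial in $K_1(D_\cO)$. Reducing modulo $t$, we see that $w_B(\cT_z)$ is
trivial. Thus $\beta_z \in K_2^c(D)$ by Proposition~\ref{prop:node}, and $\xi_z$
is trivial in $Q(L/k)$ by Theorem~\ref{thm:K2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The obstruction group over particular fields}
\label{sec:fields}

In this section, we assume $n \ge 3$.

\subsection{Local fields and function fields}

\begin{lemma} \label{lem:class}
There is a nonzero class
\[
\omega \in H^4(\Gamma,\Z) \cong H^3(\Gamma,\Q/\Z)
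\cong \operatorname{Hom}(H_3(\Gamma,\Z),\Q/\Z)
\]
whose restriction to every bicyclic subgroup is zero.
\end{lemma}

\begin{proof}
Let $\chi_1,\chi_2,\chi_3 \in H^1(\Gamma,\Z/n)$ be the coordinate characters. Let
$\omega$ be the image of $2\chi_1\chi_2\chi_3$ in $H^3(\Gamma,\Q/\Z)$. If $H$ is
bicyclic, then $H^1(H,\Z/n)$ has two generators, and $2\chi^2=0$ for each of them
by graded commutativity. Hence twice any triple product vanishes on $H$. On the
other hand, the pullback of $\omega$ along $\Z^3 \to \Gamma$ takes the value
$\pm 2/n$ on a generator of $H_3(\Z^3,\Z)$. This is nonzero since $n \ge 3$.
\end{proof}

\begin{proposition} \label{prop:padic}
If $k$ is a $p$-adic field, then $Q(L/k)$ is nontrivial.
\end{proposition}

\begin{proof}
By Tate's theorem \cite[Chapters IV and VI]{CF}, cup product with the fundamental
class gives isomorphisms
\[
H_3(H,\Z) = \widehat{H}^{-4}(H,\Z) \to \widehat{H}^{-2}(H,L^\times) = H_1(H,L^\times)
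\]
for all subgroups $H \subseteq \Gamma$. They commute with corestriction. Thus
$Q(L/k)$ is the quotient of $H_3(\Gamma,\Z)$ by the images of the groups
$H_3(H,\Z)$ with $H$ bicyclic. The class $\omega$ is a nonzero character of this
quotient.
\end{proof}

\begin{proposition} \label{prop:generic}
Let $L_0/k_0$ be any Galois extension with group $\Gamma$ in characteristic $0$,
and let $S$ be the corresponding torus from \eqref{eq:flasque}. If $k=k_0(S)$ and
$L=L_0(S)$, then $Q(L/k)$ is nontrivial.
\end{proposition}

\begin{proof}
Taking characters in \eqref{eq:flasque} gives an exact sequence
\[
0 \to \Z \to \Z[\Gamma] \to \Z[\Gamma]^3 \to \widehat{S} \to 0 .
\]
It yields isomorphisms
$\widehat{H}^i(\Gamma,\widehat{S}) \cong \widehat{H}^{i+2}(\Gamma,\Z)$ that commute
with cup product by $\omega$. Let $\xi_0 \in \widehat{H}^{-2}(\Gamma,\widehat{S})$
correspond to $1$. Then $\omega \cup \xi_0$ is nonzero in $H^2(\Gamma,\widehat{S})$.

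The Picard group of a split torus is trivial, so we have an exact sequence
\[
1 \to L_0^\times \oplus \widehat{S} \to L^\times \to \operatorname{Div}(S_{L_0}) \to 0 .
\]
The last term is a permutation module, and its first cohomology vanishes. Hence
$H^2(\Gamma,\widehat{S}) \to H^2(\Gamma,L^\times)$ is injective. The image
$\xi \in H_1(\Gamma,L^\times)$ of $\xi_0$ therefore satisfies
$\omega \cup \xi \ne 0$. By the projection formula, cup product by $\omega$ kills
$C$. Thus $\xi \notin C$.
\end{proof}

\subsection{Algebraic extensions of the rationals}

\begin{proposition} \label{prop:infinite}
Let $L_0/k_0$ be an extension of number fields with group $\Gamma$, and let $v_0$
be a finite place of $k_0$ with decomposition group $\Gamma$. Let $k$ be the
maximal algebraic extension of $k_0$ in which $v_0$ splits completely, and let
$L=L_0k$. Then $L/k$ has group $\Gamma$, and $Q(L/k)$ is infinite.
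\end{proposition}

\begin{proof}
The place $v_0$ splits completely in $L_0 \cap k$ and has only one extension to
that field. Hence $L_0 \cap k = k_0$, and $L/k$ has group $\Gamma$. Let $Q_0$ be
the group $Q$ attached to the completion of $L_0/k_0$ at $v_0$. It is nontrivial by
Proposition~\ref{prop:padic}.

Let $k' \subseteq k$ have finite degree $d$ over $k_0$, and put $L'=L_0k'$. Each of
the $d$ places of $k'$ over $v_0$ is induced by an embedding of $k$ in the
completion $(k_0)_{v_0}$. Choosing such embeddings gives a homomorphism
\[
Q(L/k) \to Q_0^{\,d}.
\]
The id\`ele class group $C_{L'}$ fits in an exact sequence
\[
\widehat{H}^{-2}(\Gamma,L'^\times) \to
\bigoplus_{u} \widehat{H}^{-2}(\Gamma_u,L'^\times_u) \to
\widehat{H}^{-2}(\Gamma,C_{L'}),
\]
where $u$ runs over the places of $k'$ and $L'_u$ is the completion of $L'$ at a
place over $u$. If $\Gamma_u=\Gamma$, the local fundamental class maps to the
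global one. By Tate's theorem, the summand at $u$ then maps isomorphically to the
last term \cite[Chapter VII]{CF}.

We may therefore prescribe the local components of a global class arbitrarily at
$d-1$ of the places over $v_0$, and compensate at the remaining one. It follows
that $Q(L/k)$ surjects onto $Q_0^{\,d-1}$. Since infinitely many quadratic
extensions of $k_0$ are split at $v_0$, the degree $d$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By Theorem~\ref{thm:main}, it suffices to prove the corresponding statements for
$Q(L/k)$.

The first assertion of (1) is Proposition~\ref{prop:padic}. If $[k:\Q_p] \ge 2$,
then the pro-$p$ completion of $k^\times$ surjects onto $\Z_p^3$. Local class field
theory then provides $L$ for every power $n$ of $p$.

For (2), apply Proposition~\ref{prop:generic} to $k_0=\C(a_1,a_2,a_3)$, with $L_0$
generated by the $n$th roots of the $a_i$.

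For (3), start with an extension of $p$-adic fields with group $\Gamma$, as in (1).
The larger field contains a dense number field. Let $L_0$ be the compositum of the
$\Gamma$-conjugates of that number field, and let $k_0=L_0^\Gamma$. The induced
place of $k_0$ has decomposition group $\Gamma$, so
Proposition~\ref{prop:infinite} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} gives only a lower bound for $\Sha\SK(D_F)$. We do not
obtain counterexamples of exponent $2$, or of degree the square of a prime. Our
fields $F$ have cohomological dimension greater than $3$, so they have no bearing
on Suslin's conjecture that $\SK$ vanishes in cohomological dimension at most $3$.
For that conjecture over function fields of $p$-adic curves, see \cite{Bhaskhar}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The determinant central extension}

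In this appendix, we justify the properties of $\theta$ used in
Section~\ref{sec:K2}. The construction is the one given by Arbarello, De Concini
and Kac~\cite{ACK} for commutative Laurent series. To apply it to $\Delta$, we use
Deligne's determinant functor~\cite[\S 4]{Deligne}.

\begin{proposition} \label{prop:extension}
For each finite-dimensional $D$-vector space $V$, there is a central extension
$\tGL(V)$ of $\GL(V)$ by $A$, with a homomorphic section $s_\Lambda$ over the
stabilizer of each lattice $\Lambda$, such that \eqref{eq:commutator} holds.
There is a homomorphism $\theta \colon K_2(D) \to A$ satisfying \eqref{eq:theta}.
\end{proposition}

\begin{proof}
The category of $\Delta$-modules of finite length has a universal determinant
functor. By d\'evissage, it takes values in a Picard groupoid with $\pi_0=\Z$ and
$\pi_1=K_1(D')$. The symmetry of the square of a simple module is the class of
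$-1$.

Push this groupoid out along $K_1(D') \to A$. By Lemma~\ref{lem:A}(2), the result
is strictly commutative. As $\pi_0$ is free, it is equivalent to the product of
$\Z$ and the groupoid of $A$-torsors. Projecting to the second factor, we attach
an $A$-torsor $\det(N)$ to each module $N$ of finite length. An automorphism $g$
acts on $\det(N)$ by $\delta(g \mid N)$. Each short exact sequence
$0 \to N' \to N \to N'' \to 0$ gives an isomorphism
$\det(N) \cong \det(N') \otimes \det(N'')$. These isomorphisms are natural and
associative, and they are commutative on direct sums with no signs.

For lattices $\Lambda,\Lambda'$ in $V$, put
\[
(\Lambda \mid \Lambda') := \det(\Lambda/\Lambda'') \otimes \det(\Lambda'/\Lambda'')^{-1},
\]
where $\Lambda''$ is any lattice contained in both. This torsor is canonically
independent of $\Lambda''$. These torsors are the morphism sets of a connected
groupoid $\mathcal{L}(V)$, whose objects are the lattices and whose automorphism
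groups are $A$. The group $\GL(V)$ acts on $\mathcal{L}(V)$, trivially on $A$.

Let $\tGL(V)$ be the group of pairs $(g,\varepsilon)$, where $g \in \GL(V)$ and
$\varepsilon$ is an isomorphism from the identity functor of $\mathcal{L}(V)$ to
$g$. Such an $\varepsilon$ is determined by its value at one lattice, and this value
can be chosen freely. Thus $\tGL(V)$ is a central extension of $\GL(V)$ by $A$. If
$g$ stabilizes $\Lambda$, let $s_\Lambda(g)$ be the lift whose value at $\Lambda$
is the identity. By transport of structure,
\[
\tilde{h}\, s_\Lambda(g)\, \tilde{h}^{-1} = s_{h\Lambda}(hgh^{-1}).
\]

Suppose $g$ stabilizes two lattices $\Lambda' \subseteq \Lambda$. It acts on
$(\Lambda \mid \Lambda')$ by $\delta(g \mid \Lambda/\Lambda')$. By naturality of
$\varepsilon$, the lifts $s_\Lambda(g)$ and $s_{\Lambda'}(g)$ differ by this
element. We normalize the inclusion $A \to \tGL(V)$, composing it with inversion
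if necessary, so that
\[
s_{\Lambda'}(g) = \delta(g \mid \Lambda/\Lambda')\, s_\Lambda(g).
\]
Under the hypotheses of \eqref{eq:commutator}, the last two formulas give
\[
[\tilde{b},\tilde{a}] = s_{b\Lambda}(bab^{-1})\, s_\Lambda(a)^{-1}
= \delta(bab^{-1} \mid \Lambda/b\Lambda)\, s_\Lambda([b,a]),
\]
as required.

Because there are no signs, direct sum defines a functor
$\mathcal{L}(V) \times \mathcal{L}(V') \to \mathcal{L}(V \oplus V')$. It induces a
homomorphism
\begin{equation} \label{eq:sum}
\tGL(V) \times \tGL(V') \to \tGL(V \oplus V')
\end{equation}
that covers the block sum and restricts to multiplication on $A \times A$. In
particular, the groups $\tGL(D^r)$ form a direct system, whose limit is a central
extension $\tGL(D)$ of $\GL(D)$ by $A$. The universal property of the Steinberg
group gives a homomorphism $\St(D) \to \tGL(D)$ over $\GL(D)$. Let $\theta$ be its
restriction to $K_2(D)$.

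For $a,b \in \GL_r(D)$, the image of $b \star a$ is the commutator of lifts of
$\operatorname{diag}(b,b^{-1},1)$ and $\operatorname{diag}(a,1,a^{-1})$. By
\eqref{eq:sum}, this commutator can be computed block by block, and it equals
$[\tilde{b},\tilde{a}]$. This proves \eqref{eq:theta}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
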